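\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pyt}{\mathfrak{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A subbase lemma for $\mathfrak{P}_0$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Hausdorff space with a countable $k$-network and let $\I$ be a discretely-complete ideal of compact subsets of $X$. A theorem of Banakh says that the function space $C_\I(X,Y)$ has a countable Pytkeev network whenever $Y$ has one. We give a short proof of this theorem from the definitions. It rests on a subbase lemma, which allows us to treat one subbasic set $[C;U]$ at a time. For the compact-open topology the proof needs no separation axioms. The same lemma applies to countable products and to hyperspaces of compact sets.
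\end{abstract}
\maketitle

The purpose of this note is to simplify the proof of the main theorem of Banakh's paper \cite{Ban}, on countable Pytkeev networks in function spaces. The Pytkeev condition asks for a member of the network that has infinite intersection with a given set. Having infinite intersection with a given set is not preserved by finite intersections, and the proof in \cite{Ban} deals with several subbasic sets simultaneously. It also needs a separate covering argument, based on a metrization theorem. We avoid both complications by working with a property of sequences of sets, called \emph{filling}. It is preserved by finite intersections, contains covering as a special case, and passes directly from $Y$ to $C_\I(X,Y)$.

In Section~\ref{s1} we define filling sequences and prove the subbase lemma (Proposition~\ref{p:sub}). In Section~\ref{s2} we prove Banakh's theorem in its full generality (Theorem~\ref{main}) and compare the proof with the earlier ones. Section~\ref{s3}, which is not needed for the main theorem, gives two more applications of the lemma.

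\section{Pytkeev networks and their relation to filling sequences}\label{s1}

Spaces are not assumed to satisfy any separation axiom unless this is stated. ``Almost all'' means ``all but finitely many'', and for a sequence it refers to the indices. A set $A$ \emph{accumulates} at a point $z$ if $A\cap V$ is infinite for every neighborhood $V$ of $z$.

\begin{definition}
A family $\N$ of subsets of a space $Z$ is
\begin{itemize}
\item a \emph{network} if every open set is a union of members of $\N$;
\item a \emph{$k$-network} if, whenever a compact set $C$ lies in an open set $U$, some finite union of members of $\N$ contains $C$ and lies in $U$;
\item a \emph{Pytkeev network} if it is a network and, whenever a set $A$ accumulates at a point of an open set $U$, some $N\in\N$ with $N\subset U$ contains infinitely many points of $A$.
\end{itemize}
Regular spaces with a countable $k$-network are called \emph{$\aleph_0$-spaces}, and regular spaces with a countable Pytkeev network are called \emph{$\Pyt_0$-spaces}.
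\end{definition}

\begin{definition}
Let $U$ be an open subset of a space $Z$. A sequence $(N_j)_{j\in\w}$ of subsets of $U$ \emph{fills} $U$ if, for every choice of finite sets $F_j\subset Z\setminus N_j$, each point of $U$ has a neighborhood that misses almost all $F_j$.
\end{definition}

\begin{remark}
The class of $\aleph_0$-spaces is due to Michael \cite{Mi}, who also used a reduction to a subbase in his treatment of function spaces. Pytkeev networks and $\Pyt_0$-spaces are due to Banakh \cite{Ban}; they are a global form of the strong Pytkeev property of Tsaban and Zdomskyy \cite{TZ}. Pytkeev networks are tested against sequences of finite sets in \cite[Theorem 1.12]{Ban} and \cite[Proposition 3.2]{Ban2}, in connection with fan tightness. The proof of the next proposition adapts the first of these arguments.
\end{remark}

\begin{proposition}\label{p:fill}
If $\PP=\{P_k\}_{k\in\w}$ is a Pytkeev network for a space $Z$, then every open set $U\subset Z$ is filled by the sets $N_j=\bigcup\{P_k:k\le j,\ P_k\subset U\}$.
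\end{proposition}

\begin{proof}
Take $z\in U$ and finite sets $F_j\subset Z\setminus N_j$, and put $F=\bigcup_jF_j$. Each $P_k\subset U$ misses $F_j$ for $j\ge k$, so $P_k\cap F$ is finite. Hence $F$ does not accumulate at $z$, and $z$ has a neighborhood $V\subset U$ with $V\cap F$ finite. As $\PP$ is a network, $V\cap F\subset N_j$ for almost all $j$, and for these $j$ the set $V$ misses $F_j$.
\end{proof}

In the opposite direction it is enough to fill subbasic sets. We regard the whole space as the intersection of the empty family.

\begin{proposition}[Subbase lemma]\label{p:sub}
Let $\N$ be a family of subsets of a space $Z$. If every member of some subbase of $Z$ is filled by a sequence in $\N$, then the finite intersections of members of $\N$ form a Pytkeev network for $Z$.
\end{proposition}

\begin{proof}
If $(N_j)$ fills $U$ and $(N'_j)$ fills $U'$, then $(N_j\cap N'_j)$ fills $U\cap U'$, because a set $F_j$ missing $N_j\cap N'_j$ is the union of $F_j\setminus N_j$ and $F_j\setminus N'_j$. So $Z$ has a base each member $U$ of which is filled by a sequence $(N_j)$ of finite intersections of members of $\N$. Fix such $U$ and $(N_j)$.

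Every $z\in U$ lies in some $N_j$, since otherwise the sets $F_j=\{z\}$ would violate the definition of filling. This gives the network condition.

Now suppose that a set $A$ has finite intersection with every $N_j$. Then $A\cap U$ is the union of the finite sets $A\cap N_0$ and $F_j=(A\cap N_{j+1})\setminus N_j$, $j\in\w$. Each point of $U$ has a neighborhood in $U$ missing almost all $F_j$, so $A$ accumulates at no point of $U$. This gives the Pytkeev condition.
\end{proof}

\section{Filling sequences in function spaces}\label{s2}

Michael \cite{Mi} showed that the space $C_k(X,Y)$ of continuous maps between two $\aleph_0$-spaces, with the compact-open topology, is an $\aleph_0$-space. Banakh's counterpart of this result for Pytkeev networks covers a larger class of topologies, which we now recall. For $K\subset X$ and $P\subset Y$, let $[K;P]$ be the set of continuous maps $f:X\to Y$ with $f(K)\subset P$.

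\begin{definition}
A family $\I$ of compact subsets of a space $X$ is
\begin{itemize}
\item an \emph{ideal of compact sets} if it covers $X$ and is closed under finite unions and under intersections with compact subsets of $X$;
\item \emph{discretely-complete} if it contains every compact set $D\subset X$ such that $D\setminus C$ is countable and discrete for some $C\in\I$.
\end{itemize}
The space $C_\I(X,Y)$ consists of all continuous maps from $X$ to $Y$. Its topology has as a subbase the sets $[C;U]$ with $C\in\I$ and $U$ open in $Y$.
\end{definition}

\begin{theorem}[Banakh {\cite[Theorem 2.2]{Ban}}]\label{main}
Suppose that $X$ is a Hausdorff space with a countable $k$-network, $\I$ is a discretely-complete ideal of compact subsets of $X$, and $Y$ is a space with a countable Pytkeev network. Then $C_\I(X,Y)$ has a countable Pytkeev network.
\end{theorem}

\begin{proof}
Take a countable $k$-network $\K$ for $X$ and a countable Pytkeev network $\PP$ for $Y$, and close both under finite unions and intersections (including the empty ones). By Proposition~\ref{p:sub}, it suffices to fill each subbasic set $[C;U]$ by a sequence in the countable family $\{[K;P]:K\in\K,\ P\in\PP\}$.

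By Proposition~\ref{p:fill}, some sequence $(P_j)$ in $\PP$ fills $U$. List the members of $\K$ containing $C$ as $L_0,L_1,\dots$, with repetitions allowed, and put $K_j=L_0\cap\dots\cap L_j$. Since $\K$ is a $k$-network, every neighborhood of $C$ contains almost all $K_j$. Clearly $[K_j;P_j]\subset[C;U]$, and we show that these sets fill $[C;U]$.

Let $f\in[C;U]$, and let $F_j\subset C_\I(X,Y)\setminus[K_j;P_j]$ be finite sets. Choose finite sets $S_j\subset K_j$ and $T_j\subset Y\setminus P_j$ such that
\begin{equation}\label{e}
\text{every $g\in F_j$ maps some point of $S_j$ into $T_j$.}
\end{equation}
Each point of the compact set $f(C)\subset U$ has an open neighborhood missing almost all $T_j$. The union of a finite subcover is an open set $V\supset f(C)$ missing almost all $T_j$. Fix $m$ such that $V\cap T_j=\emptyset$ and $K_j\subset f^{-1}(V)$ for all $j\ge m$, and put
$$D=C\cup\bigcup_{j\ge m}S_j.$$
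Then $[D;V]$ contains $f$ and, by \eqref{e}, misses $F_j$ for all $j\ge m$.

It remains to see that $[D;V]$ is open. Every neighborhood of $C$ contains almost all points of $D$, so $D$ is compact. Since $X$ is Hausdorff, any point $x\in D\setminus C$ and the compact set $C$ have disjoint neighborhoods. Thus $x$ has a finite neighborhood in $D$ and is isolated in $D$. So $D\setminus C$ is countable and discrete, and $D\in\I$.
\end{proof}

The Hausdorff property was used only to show that the compact set $D$ belongs to $\I$. For the compact-open topology this step is unnecessary, which gives the first assertion below. The second follows because $C_k(X,Y)$ is regular when $Y$ is regular \cite[\S3.4]{Eng}.

\begin{corollary}
If $X$ is any space with a countable $k$-network and $Y$ has a countable Pytkeev network, then $C_k(X,Y)$ has a countable Pytkeev network. If moreover $Y$ is a $\Pyt_0$-space, then so is $C_k(X,Y)$.
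\end{corollary}

\begin{remark}
The network obtained above is the one used in \cite{Ban}. The sets $K_j$, the slicing of $A$ into finite layers, and the enlargement of $C$ by witness points also come from that proof. What we add is the filling property and the subbase lemma. They remove three parts of the original argument.
\begin{enumerate}
\item The proof that the chosen network sets cover a basic open set \cite[Claim 2.3]{Ban}. It uses the metrizability of compact Hausdorff spaces with a countable network in order to extract a convergent subsequence. Here covering is the case $F_j=\{z\}$ of the definition of filling.
\item The proposition that countable Pytkeev networks are $k$-networks \cite[Proposition 1.6]{Ban}, on which both claims of the original proof depend. We never have to cover a compact subset of $Y$ by finitely many members of $\PP$.
\item The simultaneous construction for $n$ pairs $(C_i,U_i)$, with the partition of the accumulating set into $n$ classes \cite[Claim 2.4]{Ban}. The first sentence of the proof of Proposition~\ref{p:sub} replaces it.
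\end{enumerate}
\end{remark}

\begin{remark}
Later papers contain local variants of Theorem~\ref{main}. Banakh and Leiderman \cite[Theorem 2.2]{BL} treat constant functions by the same two-claim scheme as in \cite{Ban}, including the metrization step and a local version of (2). The proof of \cite[Theorem 6.1]{Ban2} is a reduction to theirs. Gabriyelyan and K\c akol \cite{GK} obtain a countable Pytkeev network at each point of $C_k(X,Y)$ when $X$ is an $\aleph_0$-space and $Y$ belongs to their larger class of $\Pyt$-spaces.
\end{remark}

\section{Filling sequences in products and hyperspaces}\label{s3}

In \cite[\S3]{Ban} countable products are handled by means of function spaces, while hyperspaces receive a separate proof about as long as that of the main theorem. Both results follow directly from Section~\ref{s1}.

\begin{proposition}[Banakh]
If each of the spaces $Z_n$, $n\in\w$, has a countable Pytkeev network, then so does $\prod_{n\in\w}Z_n$.
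\end{proposition}

\begin{proof}
If a map $h$ is continuous and $(N_j)$ fills $U$, then $(h^{-1}(N_j))$ fills $h^{-1}(U)$: apply the definition to the sets $h(F_j)$. Now take for $h$ the coordinate projections and use Propositions~\ref{p:fill} and~\ref{p:sub}.
\end{proof}

Let $\exp(Z)$ be the set of non-empty compact subsets of a space $Z$. For $P\subset Z$ put
$$P^+=\{K\in\exp(Z):K\subset P\},\qquad P^-=\{K\in\exp(Z):K\cap P\ne\emptyset\}.$$
The sets $U^+$ and $U^-$ with $U$ open form a subbase of the Vietoris topology on $\exp(Z)$.

\begin{theorem}[Banakh]
The hyperspace $\exp(Z)$ has a countable Pytkeev network whenever $Z$ is Hausdorff and has one.
\end{theorem}

\begin{proof}
Let $(P_j)$ fill an open set $U\subset Z$. By Propositions~\ref{p:fill} and~\ref{p:sub}, it suffices to show that $(P_j^+)$ fills $U^+$ and $(P_j^-)$ fills $U^-$.

Let $K\in U^+$, and let $\F_j\subset\exp(Z)\setminus P_j^+$ be finite. Choose a finite set $T_j\subset Z\setminus P_j$ meeting every member of $\F_j$. By compactness, some open set $V\supset K$ misses almost all $T_j$. Then the neighborhood $V^+$ of $K$ misses almost all $\F_j$.

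Let $K\in U^-$, and let $\F_j\subset\exp(Z)\setminus P_j^-$ be finite. Separate a point of $K\cap U$ from the compact set $K\setminus U$ to get disjoint open sets $W,W'$ with $K\in W^-$ and $K\setminus U\subset W'$. Choose a finite set $T_j\subset W\setminus P_j$ meeting every member of $\F_j\cap W^-$. Each point of $K\cap U$ has a neighborhood missing almost all $T_j$, and $W'$ misses all of them. So again some open set $V\supset K$ misses almost all $T_j$, and the neighborhood $V^+\cap W^-$ of $K$ misses almost all $\F_j$.
\end{proof}

\end{document}
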